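\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\dF}{\Delta F_{\mathcal S}^{*}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal endpoint relations for free energy differences in strongly coupled open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the endpoint identities for Hamiltonian of mean force (HMF) free energy differences to quantum systems and determine how accurately any such relation can hold. The system is driven by a potential $V(x)$ and coupled through its positions to an unknown environment. The classical identities of Rahbar and Stein acquire a defect between $0$ and $\kappa=\beta^3\hbar^2\sup|\nabla V|^2/24m$, and this constant is sharp. A balanced ratio of two endpoint averages removes the $\hbar^2$ term at every coupling strength: its error is at most $\frac14\min(\kappa,\kappa^{3/2})$, which is of order $\hbar^3$. For a uniform force we optimize over all functions of the endpoint position distributions. The least worst-case error is exactly $\kappa/2$ with one endpoint and is of order $\min(\kappa,\kappa^{3/2})$ with two. A ratio of two exponential moments always attains it, and the balanced ratio attains it exactly when $\kappa$ is below a universal constant. The lower bound comes from pairs of environments with identical endpoint distributions and different free energy differences. The same measurements give a finite-sample confidence interval that requires nothing of the dynamics except final equilibration.
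\end{abstract}

\maketitle

\noindent
Zwanzig's perturbation formula \cite{zwanzig}, $\av{e^{-\beta V}}_0=e^{-\beta\Delta F}$, turns equilibrium measurements into a free energy difference. Here $\beta$ is the inverse temperature, $V$ is the potential that is switched on, and the average refers to the initial state. The Jarzynski equality extends it to finite switching times \cite{jarzynski97}, and the Hamiltonian of mean force (HMF) carries both relations to strong coupling \cite{jarzynski04,talkner}. Rahbar and Stein recently organized the strong-coupling problem around the two equilibrium endpoints \cite{rs,rs2}. At fixed coupling, their identities involve only the increment of the bare system energy and a chi-squared overlap, and the dynamics is free apart from final equilibration. They name open quantum systems as a possible extension. The obstacle is that $V$ does not commute with the kinetic energy, so $e^{-\beta V}$ cannot be taken out of the trace over the environment.

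Known quantum results either use other data or settle for a bound. The strong-coupling fluctuation theorem of Campisi, Talkner, and H\"anggi is exact, but refers to energy measurements on the whole composite \cite{campisi}. Interferometric schemes need an ancilla and coherent real-time control \cite{dorner,mazzola}. Path-integral estimators need the full imaginary-time path \cite{vanzon}, and semiclassical corrections need the full potential \cite{wigner}. For directly measured quantities, the Golden--Thompson inequality \cite{golden,thompson} fixes the sign of the error in Zwanzig's formula, which Engel and Nolte found to be of order $\hbar^2$ for an isolated oscillator \cite{engel}. The operational work relation of Beyer and Strunz bounds $\Delta F$ from one side \cite{beyer}. The two-sided Bogoliubov inequality brackets it between the endpoint means of $V$ \cite{reible}, but this bracket stays open even classically. We therefore ask how well position measurements at the two endpoints determine the free energy difference when the environment is quantum and unknown.

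Let the system $\mathcal S$ have coordinates $x_j$ and masses $m_j$. It is coupled through these coordinates, with any strength, to an environment $\mathcal E$ that need not be harmonic. The coupling is frozen, and the protocol changes the composite Hamiltonian from $H_0$ to $H_0+V(x)$. We write
\begin{equation}
H_s=H_0+sV,\quad Z_s=\Tr e^{-\beta H_s},\quad Y=\beta V .
\end{equation}
The position distribution of $\mathcal S$ in the Gibbs state of $H_s$ is $P_s$, with average $\av{\cdot}_s$. The HMF partition function is $Z_s/Z_{\mathcal E}$, so $\beta\dF=\ln(Z_0/Z_1)$. Quantum effects will be measured by
\begin{equation}
\label{eq:kappa}
G(x)=\beta^3\hbar^2\sum_j\frac{(\partial_jV)^2}{2m_j},\qquad
\kappa=\frac1{12}\sup_xG(x).
\end{equation}
These quantities involve only the applied force, the masses, and the temperature. For a uniform force, $V=fx$, one has $\kappa=\beta^3\hbar^2f^2/24m$. The endpoint identities become
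\begin{align}
\label{eq:plus}
\av{e^{+Y}}_1&=e^{+\beta\dF}\,e^{\delta_+},\\
\label{eq:minus}
\av{e^{-Y}}_1&=e^{-\beta\dF}\,(1+\chi^2)\,e^{\delta_-},
\end{align}
with $0\le\delta_\pm\le\kappa$. Here $1+\chi^2=Z_0Z_2/Z_1^2$, which classically is the chi-squared overlap factor of $P_1$ relative to $P_0$. Setting $\kappa=0$ gives the identities of Ref.~\cite{rs}. This limit is reached when $\hbar\to0$, and also when the driven coordinates become heavy while the environment stays quantum.

The upper bound $\kappa$ is sharp, but using both endpoints does better. Our central relation is
\begin{equation}
\label{eq:balanced}
\begin{gathered}
e^{\beta\dF}=\frac{\av{e^{Y/2}}_1}{\av{e^{-Y/2}}_0}\;e^{\theta},\\[3pt]
|\theta|\le\bar\theta\equiv\tfrac14\min(\kappa,\kappa^{3/2}).
\end{gathered}
\end{equation}
The ratio is the simple overlap sampling formula of classical simulation \cite{meng,lu}. The new statement is that its quantum error has no $\hbar^2$ term, uniformly over all environments and static potentials. Versions for unbounded forces are proved in the Appendix. The relations apply to driven runs as well: one measures $x$, applies any quantum dynamics, lets the position distribution relax to $P_1$, and measures $x$ again. The disturbance caused by the first measurement does not enter.

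\textit{Optimality.} Classically, $P_1$ alone fixes $\dF$. One might hope that a better formula restores this, or at least recovers $\dF$ exactly from $P_0$ and $P_1$ together. Neither is possible. Consider a uniform force, and allow as a rule any function of the exactly known distributions. Let $E_1$ be the least worst-case error in $\beta\dF$ for rules that use $P_1$, and $E_2$ the same for rules that use both endpoints. The worst case is over environments and couplings. Then
\begin{equation}
\label{eq:minimax}
\begin{gathered}
E_1=\kappa/2,\\
c\min(\kappa,\kappa^{3/2})\le E_2\le\tfrac14\min(\kappa,\kappa^{3/2}),
\end{gathered}
\end{equation}
with a universal $c>0$. For every $\kappa$, the value $E_2$ is attained by a rule of the form
\begin{equation}
\label{eq:family}
\ln\frac{\av{e^{(1-t)Y}}_1}{\av{e^{-tY}}_0}+\text{const},\qquad 0\le t\le1 .
\end{equation}
Below a universal value $\kappa_0>0$, Eq.~\eqref{eq:balanced} itself is exactly optimal. The proof constructs two environments for which $P_0$ and $P_1$ agree pointwise while $\dF$ differs. The $\hbar^3$ error is thus a property of the data, and no amount of sampling removes it.

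\textit{Finite-sample uncertainty.} Divide $N$ independent runs into $k=\lceil8\ln(2/\alpha)\rceil$ groups of size $n$. Let $\hat a$ be the median of the group means of $e^{-Y/2}$ at the initial endpoint, and $\hat b$ that of $e^{Y/2}$ at the final one. With $\zeta=2(e^\kappa/n)^{1/2}$,
\begin{equation}
\label{eq:ci}
\Big|\beta\dF-\ln\frac{\hat b}{\hat a}\Big|
\le\bar\theta+2\arsinh\frac{\zeta\cosh(\bar\theta/2)}{(\hat a\hat b)^{1/2}}
\end{equation}
holds with probability at least $1-\alpha$. Everything on the right is known or measured, and no model for the law of $Y$ is assumed. The statistical cost is governed by $\mathcal B^{-2}$, where $\mathcal B=Z_{1/2}/(Z_0Z_1)^{1/2}$ is the analogue of the Bhattacharyya overlap. It never exceeds the factor $1+\chi^2$.

\textit{Conclusions.} The endpoint route to HMF free energies survives quantization with errors that do not depend on the environment. One endpoint leaves an ambiguity of order $\hbar^2$, two endpoints leave one of order $\hbar^3$, and neither order can be improved. The results concern potential driving and couplings that commute with the driven coordinates. The lower bounds are worst-case statements for a uniform force, and we have not evaluated $c$ or $\kappa_0$. They do not restrict protocols that use intermediate ensembles or real-time coherence. Whether $t=1/2$ stays exactly optimal above $\kappa_0$ remains open.

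\onecolumngrid
\begin{center}\Large\bfseries End Matter\end{center}
\twocolumngrid

\noindent
\textit{Imaginary-time picture.} The following picture motivates the proofs but does not replace them. The free energy responds to the average $\bar Y$ of $Y$ around an imaginary-time loop, whereas a measurement reads $Y$ at one point of the loop. Their difference $\xi$ has zero mean and is of order $\hbar$. A one-endpoint formula errs by a term $\ln\av{e^{\xi}}$, which starts with the variance of $\xi$. The balanced formula errs by $\ln\av{e^{\xi/2}}-\ln\av{e^{-\xi/2}}$, with both averages in the same midpoint ensemble. All even cumulants cancel, and the third is the first to remain.

\textit{Harmonic model.} For $V=fx$, measure $x$ in units of $\hbar(\beta/m)^{1/2}$. Then $Y=\epsilon x$ with $\epsilon^2=24\kappa$. An oscillator $\beta H_0=(p^2+\Omega^2x^2)/2$ has Gaussian marginals of variance $\Omega^{-2}+q(\Omega)$, where
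\begin{equation}
\label{eq:q}
q(\Omega)=\sum_{l\ne0}\frac1{\Omega^2+4\pi^2l^2}
\end{equation}
decreases from $1/12$ to $0$ as $\Omega$ grows. Gaussian integration gives $\delta_\pm=12q\kappa$, which shows that $\kappa$ is sharp. The error of the logarithm in Eq.~\eqref{eq:family} has magnitude $12q\kappa|2t-1|$. Hence $t=1/2$ is the only fixed exponent that removes the $\hbar^2$ term.

\textit{Relation to the Bessel estimator.} The maximum-entropy law of Ref.~\cite{rs} is an exponential family with sufficient statistics $e^{\pm Y}$. Its likelihood equations match both sample moments, so the fitted $\beta\dF$ equals the logarithm of the sample mean of $e^Y$. On quantum data it converges to $\beta\dF+\delta_+$, while its Hessian interval shrinks around that shifted value. Equation~\eqref{eq:ci} accounts for both the quantum and the sampling error.

\textit{Multistage form.} Splitting $V$ into $J$ equal steps replaces $\kappa$ by $\kappa/J^2$ in each step. The accumulated defect is at most $\kappa/J$ for Eq.~\eqref{eq:plus} and at most $\kappa^{3/2}/4J^2$ for Eq.~\eqref{eq:balanced}.

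\onecolumngrid
\appendix

\section{Scope and notation}

The composite acts on $L^2(\mathbb R^d)\otimes\mathfrak h_{\mathcal E}$, with
\begin{equation}
H_0=\sum_{j=1}^d\frac{(p_j-A_j(x))^2}{2m_j}+W .
\end{equation}
The vector potential $A$ is real and locally bounded, and may vanish. The operator $W$ collects the bare potential, the environment Hamiltonian, and the coupling. It commutes with all functions of $x$. A real function $B(x)$ is called \emph{small} if for every $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|B|\le\varepsilon H_0+C_\varepsilon$ as quadratic forms. We define $H_0$ as a form sum, with $W$ bounded below apart from a small function.

A composite is \emph{elementary} if $\Tr e^{-\nu H_0}<\infty$ for all $\nu>0$, $V$ is locally Lipschitz, and $V$ and $G$ are small. Adding a small function to $H_0$ preserves these properties. The quantized version of the double-well model of Ref.~\cite{rs} is elementary, since its confinement is quartic while $V$ and $G$ are quadratic.

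An \emph{admissible} composite may also contain classical environment coordinates. It is then a family of elementary composites, $\Tr$ includes an integral over those coordinates, and we require $Z_0,Z_1<\infty$. The free energy difference depends only on the total Hamiltonian. Since the coupling is arbitrary, knowing the bare potential of $\mathcal S$ does not restrict this class.

For real $s$ and $t$, define
\begin{equation}
\label{eq:Phi}
\Phi_s(t)=\frac{\Tr\big(e^{-\beta H_s+tY}e^{-tY}\big)}{Z_s}
=\frac{Z_{s-t}}{Z_s}\,\av{e^{-tY}}_{s-t}.
\end{equation}
Classically $\Phi_s\equiv1$. Every defect in this paper is built from values of $\ln\Phi_s$.

\section{Trace inequality}

In this section the composite is elementary and $K$ is $\beta H_0$ plus a small function.

\begin{lemma}
\label{lem:main}
Let $y(x)$ be real, bounded, and locally Lipschitz, with $G_y\equiv\beta\hbar^2\sum_j(\partial_jy)^2/2m_j\le G$. Then $T(z)=\Tr(e^{-K+zy}e^{-zy})$ is entire, $T'(0)=0$, and
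\begin{equation}
\label{eq:trace}
|T(z)|\le\exp\int_{-1/2}^{1/2}\dd r\,\ln\Tr e^{-K+r^2(\re z)^2G}.
\end{equation}
In particular, $|T(z)|\le e^{\kappa(\re z)^2}\Tr e^{-K}$.
\end{lemma}

\begin{proof}
The Dyson series for $e^{-K+zy}$ converges in trace norm for all $z$. Thus $T$ is entire, and $T'(0)=\Tr(e^{-K}y)-\Tr(e^{-K}y)=0$.

Let $\mathfrak k$ be the form of $K$. For complex $w$, multiplication by $e^{wy}$ preserves the form domain and commutes with $W$, and
$(p_j-A_j)e^{wy}=e^{wy}(p_j-A_j-i\hbar w\,\partial_jy)$. Put $K_w=e^{-wy}Ke^{wy}$ and $\phi=e^{i(\operatorname{Im}w)y}\psi$. For $\psi$ in the domain of $K_w$,
\begin{equation}
\label{eq:ct}
\re\av{\psi,K_w\psi}
=\re\,\mathfrak k\big(e^{-(\re w)y}\phi,\,e^{(\re w)y}\phi\big)
=\mathfrak k(\phi,\phi)-(\re w)^2\av{\phi,G_y\phi},
\end{equation}
because the terms linear in $\re w$ are purely imaginary.

For $0\le\tau\le1$, set $r=\tau-\frac12$ and
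\begin{equation}
U(\tau)=e^{-rzy}\,e^{-\tau(K-zy)}\,e^{-zy/2}.
\end{equation}
Then $U(0)=1$ and $\Tr U(1)=T(z)$. The middle factor is a holomorphic semigroup, so $\partial_\tau U=-K_{rz}U$ holds strongly for $\tau>0$. Take $l$ orthonormal vectors, and let $\mathcal V_l(\tau)$ be the volume spanned by their images under $U(\tau)$. If the volume vanishes at some time, it stays zero. Otherwise, differentiating the Gram determinant gives
\begin{equation}
\partial_\tau\ln\mathcal V_l=-\sum_{i=1}^l\re\av{e_i,K_{rz}e_i}\le-\sum_{i=1}^l\mu_i(r).
\end{equation}
Here $e_i$ is an orthonormal basis of the span at time $\tau$, and $\mu_1(r)\le\mu_2(r)\le\cdots$ are the eigenvalues of $K-r^2(\re z)^2G$. The inequality follows from Eq.~\eqref{eq:ct} and Ky Fan's minimum principle, since the map $\psi\mapsto\phi$ is unitary.

Integrate over $\tau$ and maximize over the initial vectors. The singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $U(1)$ then satisfy $\prod_{i\le l}\sigma_i\le\prod_{i\le l}e^{-\int\mu_i\dd r}$ for every $l$. Such product inequalities between decreasing sequences imply the corresponding inequalities for sums \cite{simon}. Hence
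\begin{equation}
|T(z)|\le\sum_i\sigma_i\le\sum_ie^{-\int\mu_i\dd r}\le\exp\int\dd r\,\ln\sum_ie^{-\mu_i(r)} .
\end{equation}
The last step is Jensen's inequality $\exp\int\ln\pi_i\,\dd r\le\int\pi_i\,\dd r$ for $\pi_i=e^{-\mu_i}/\sum_{i'}e^{-\mu_{i'}}$, summed over $i$. The final claim uses $G\le12\kappa$ and $\int r^2\dd r=1/12$.
\end{proof}

The next lemma removes the boundedness assumption. Let $y_n$ be $Y$ truncated to $[-n,n]$, so that $G_{y_n}\le G$.

\begin{lemma}
\label{lem:cut}
For small $B$ one has $\Tr e^{-K+B}\le\Tr(e^{-K}e^B)$. For real $t$,
\begin{equation}
\Tr(e^{-K+ty_n}e^{-ty_n})\longrightarrow\Tr(e^{-K+tY}e^{-tY})<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_n$ be truncations of $B$ at levels tending to infinity, and choose $\nu$ with $K+\nu\ge1$. Since $B$ is small and $K$ has compact resolvent, $|B|^{1/2}(K+\nu)^{-1/2}$ is compact. It follows that $(K+\nu)^{-1/2}(B-B_n)(K+\nu)^{-1/2}\to0$ in norm. Thus $e^{-K+B_n}\to e^{-K+B}$ in norm. The eigenvalues are dominated by those of the trace-class operator $e^{-K+|B|}$, so the traces converge. For positive operators these two facts imply convergence in trace norm \cite{simon}. The first claim is now the limit of the Golden--Thompson inequality for the bounded functions $B_n$.

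Next let $\pi_n$ and $\pi$ be the position densities of $e^{-K+ty_n}$ and $e^{-K+tY}$. We have shown that $\|\pi_n-\pi\|_1\to0$. Lemma~\ref{lem:main}, applied to $K+ty_n$ with $z=2t$, gives
\begin{equation}
\int\pi_ne^{-2ty_n}\le\Tr e^{-K+|tY|+t^2G}<\infty .
\end{equation}
Fatou's lemma gives $\int\pi e^{-2tY}<\infty$, and $e^{-2ty_n}\le1+e^{-2tY}$. By Cauchy--Schwarz, $\int|\pi_n-\pi|e^{-ty_n}\to0$. Dominated convergence of $\int\pi e^{-ty_n}$ completes the proof.
\end{proof}

\section{Endpoint identities}

\begin{theorem}[Quantum endpoint identities]
\label{thm:end}
For every admissible composite with $Z_s<\infty$,
\begin{equation}
\label{eq:sandwich}
0\le\ln\Phi_s(t)\le\int_{-1/2}^{1/2}\dd r\,\ln\av{e^{r^2t^2G}}_s\le\kappa t^2 .
\end{equation}
Equation~\eqref{eq:plus} holds with $0\le\delta_+\le\kappa$. If $Z_2<\infty$, Eq.~\eqref{eq:minus} holds with $0\le\delta_-\le\kappa$.
\end{theorem}

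\begin{proof}
First take an elementary composite. The lower bound is Lemma~\ref{lem:cut} with $K=\beta H_{s-t}$ and $B=-tY$. For the upper bound, apply Eq.~\eqref{eq:trace} to $K=\beta H_s$ and $y_n$, and let $n\to\infty$. Lemma~\ref{lem:cut} also gives $\Tr e^{-K+r^2t^2G}\le Z_s\av{e^{r^2t^2G}}_s$.

With classical coordinates, integrate the unnormalized inequalities over them. For the upper bound, use the Jensen step of Lemma~\ref{lem:main} again, with the integral in place of the sum over $i$. Finally, Eq.~\eqref{eq:Phi} gives $\delta_+=\ln\Phi_0(-1)$ and $\delta_-=\ln\Phi_2(1)$.
\end{proof}

When the force is unbounded, Eq.~\eqref{eq:sandwich} still bounds $\delta_+$ by the measurable quantity $\int\dd r\,\ln\av{e^{r^2G}}_0$.

\section{Balanced identity}

For $0\le t\le1$, define $\theta_t$ by
\begin{equation}
\label{eq:thetat}
\beta\dF=\ln\frac{\av{e^{(1-t)Y}}_1}{\av{e^{-tY}}_0}+\theta_t,
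\qquad\text{so that}\qquad
\theta_t=\ln\Phi_t(t)-\ln\Phi_t(t-1).
\end{equation}
The defect in Eq.~\eqref{eq:balanced} is $\theta=\theta_{1/2}$.

\begin{theorem}[Third-order defect]
\label{thm:bal}
Every admissible composite satisfies $-\kappa(1-t)^2\le\theta_t\le\kappa t^2$ and $|\theta|\le\frac14\min(\kappa,\kappa^{3/2})$. For possibly unbounded $G$ and any $R\ge1/2$,
\begin{equation}
\label{eq:unbounded}
|\theta|\le\frac{\max(M_0,M_1)}{4R^3},\qquad
M_0=\frac{\av{e^{-Y/2+R^2G/4}}_0}{\av{e^{-Y/2}}_0},\qquad
M_1=\frac{\av{e^{Y/2+R^2G/4}}_1}{\av{e^{Y/2}}_1},
\end{equation}
whenever these averages are finite.
\end{theorem}

\begin{proof}
The range of $\theta_t$ follows from Eq.~\eqref{eq:sandwich}, and it gives $|\theta|\le\kappa/4$. Write $\Phi_\pm=\Phi_{1/2}(\pm\frac12)\ge1$. Then
\begin{equation}
\label{eq:logdiff}
|\theta|\le\frac{|\Phi_+-\Phi_-|}{\min(\Phi_+,\Phi_-)} .
\end{equation}
Take an elementary composite, and let $T$ be as in Lemma~\ref{lem:main} with $K=\beta H_{1/2}$ and $y=y_n$. The entire function $O(z)=T(z)-T(-z)$ is odd and has $O'(0)=0$. It therefore vanishes to third order at the origin.

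Suppose $0<\kappa\le1$. The function $z^{-3}e^{-\kappa z^2/2}O(z)$ is entire. Since $(\re z)^2-\frac12\re(z^2)=\frac12|z|^2$, its modulus on the circle $|z|=R$ is at most $2Z_{1/2}R^{-3}e^{\kappa R^2/2}$. The maximum principle with $R^2=3/\kappa$ yields
\begin{equation}
\label{eq:O1}
|O(\tfrac12)|\le\tfrac14(e/3)^{3/2}e^{\kappa/8}\,\kappa^{3/2}Z_{1/2}\le\tfrac14\kappa^{3/2}Z_{1/2},
\end{equation}
because $(e/3)^{3/2}e^{1/8}<0.98$. For general $G$, the maximum principle for $z^{-3}O(z)$ and Eq.~\eqref{eq:trace} give instead
\begin{equation}
\label{eq:O2}
|O(\tfrac12)|\le\frac1{4R^3}\Tr e^{-\beta H_{1/2}+R^2G/4}.
\end{equation}
Both bounds survive the limit $n\to\infty$, by Lemma~\ref{lem:cut}, and the integration over classical coordinates. Their left side becomes $Z_{1/2}|\Phi_+-\Phi_-|$.

Equations~\eqref{eq:logdiff} and \eqref{eq:O1} give $|\theta|\le\kappa^{3/2}/4$ for $\kappa\le1$. For $\kappa>1$, the bound $\kappa/4$ is the smaller one. Lemma~\ref{lem:cut}, applied once around $H_0$ and once around $H_1$, bounds the trace in Eq.~\eqref{eq:O2} by $Z_{1/2}\min(\Phi_+M_0,\Phi_-M_1)$. This is at most $Z_{1/2}\min(\Phi_+,\Phi_-)\max(M_0,M_1)$, which proves Eq.~\eqref{eq:unbounded}.
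\end{proof}

With $R\propto1/\hbar$, the function $R^2G$ is independent of $\hbar$. Equation~\eqref{eq:unbounded} then has the form $\hbar^3$ times a ratio of endpoint averages of fixed functions of $x$.

\section{Optimal endpoint rules}

Let $d=1$ and $V=fx$ with $f\ne0$. We use the reduced units of the End Matter, $Y=\epsilon x$ with $\epsilon=(24\kappa)^{1/2}$. Define
\begin{equation}
E_2=\inf_{\mathcal R}\,\sup\big|\mathcal R(P_0,P_1)-\beta\dF\big|,\qquad
\ell(t)=\sup\theta_t-\inf\theta_t .
\end{equation}
The first infimum is over all real functions $\mathcal R$. The other extrema are over admissible composites. Define $E_1$ in the same way with functions of $P_1$ alone.

\begin{theorem}[Optimal errors]
\label{thm:opt}
There are universal constants $c,c_0,\kappa_0>0$ such that:
\begin{enumerate}
\item[(a)] $E_1=\kappa/2$.
\item[(b)] $E_2=\frac12\min_{0\le t\le1}\ell(t)$, and a rule of the form \eqref{eq:family} attains it.
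\item[(c)] $c\min(\kappa,\kappa^{3/2})\le E_2\le\frac14\min(\kappa,\kappa^{3/2})$.
\item[(d)] For $\kappa\le\kappa_0$ the balanced rule attains $E_2$, and $E_2=c_0\kappa^{3/2}[1+O(\kappa)]$.
\end{enumerate}
\end{theorem}

\subsection{One endpoint}

\begin{proof}[Proof of (a)]
By Theorem~\ref{thm:end}, the rule $\ln\av{e^Y}_1-\kappa/2$ errs by at most $\kappa/2$. For the converse, let $H_1$ be a centered oscillator of frequency $\Omega$. Compare it with an oscillator of frequency $\Omega'>\Omega$ whose center is a classical environment coordinate. In the final ensemble, give this center a Gaussian distribution of variance $\Omega^{-2}+q(\Omega)-\Omega'^{-2}-q(\Omega')>0$. The two composites have the same $P_1$, and hence the same $\av{e^Y}_1$. Their defects $\delta_+$ are $12q(\Omega)\kappa$ and $12q(\Omega')\kappa$, since the defect of an oscillator does not depend on its center. As $\Omega\to0$ and $\Omega'\to\infty$, their values of $\beta\dF$ differ by an amount tending to $\kappa$. Any rule misses one of them by at least half the difference.
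\end{proof}

\subsection{Indistinguishable environments}

We treat the endpoint distributions as densities of $y=\epsilon x$ and associate with each composite the pair
\begin{equation}
u(y)=Z_0P_0(y),\qquad v(y)=e^{y}Z_1P_1(y).
\end{equation}
Classically $u=v$. With the Laplace transform $\hat u(t)=\int e^{-ty}u(y)\dd y$, we have
\begin{equation}
\label{eq:uv}
Z_0=\hat u(0),\qquad Z_1=\hat v(1),\qquad e^{\theta_t}=\hat u(t)/\hat v(t).
\end{equation}
For an elementary composite, both transforms are finite for all real $t$ by Theorem~\ref{thm:end}. Pairs $(u,v)$ add under integration over classical coordinates. The ratio in Eq.~\eqref{eq:uv} for an admissible composite therefore lies between the extremes of its elementary members, so elementary composites suffice to compute $\ell(t)$.

Now translate $H_0$ by $a$ in the variable $y$, keeping $V$ fixed. The function $Z_0P_0$ is translated, and $Z_1P_1$ is translated and multiplied by $e^{-a}$. Thus $u$ and $v$ are both simply translated. Making $a$ a classical coordinate with weight $\omega(a)\ge0$ produces the pair $(u*\omega,v*\omega)$. It is admissible if $\hat\omega(0)$ and $\hat\omega(1)$ are finite. An additional discrete label allows finite sums of such pairs.

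\begin{proof}[Proof of (b)]
The function $\ell$ is a supremum of continuous functions, so it attains its minimum on $[0,1]$. Choosing the constant in Eq.~\eqref{eq:family} as the midpoint of the range of $\theta_t$ gives $E_2\le\ell(t)/2$.

For the converse, fix $0<\eta<\min\ell$. For each $t\in[0,1]$ there are two elementary composites, with pairs $(u,v)$ and $(u',v')$, whose values of $\theta_t$ differ by more than $\eta$. Order them so that the signed density
\begin{equation}
h=u*v'-e^{\eta}\,u'*v
\end{equation}
has $\hat h(t)>0$. All exponential moments of $|h|$ are finite, so $\hat h$ stays positive in a neighborhood of $t$. By compactness, finitely many such densities $h_j$ suffice to cover an interval $I=[\frac12-b,\frac12+b]$ with $b>\frac12$. Choose a subordinate Lipschitz partition of unity $\chi_j\ge0$. Then, for some $\gamma>0$,
\begin{equation}
\label{eq:cover}
\sum_j\chi_j(t)\,\hat h_j(t)\ge\gamma\qquad(t\in I).
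\end{equation}

We next construct weights whose local exponential rate sweeps slowly through $I$. For $L>0$, let
\begin{equation}
\omega_L(y)=e^{y/2}\,[\cosh(y/L)]^{-bL},\qquad
t(y)=\frac{\omega_L'(y)}{\omega_L(y)}=\frac12-b\tanh\frac yL,\qquad
\omega_j(y)=\chi_j(t(y))\,\omega_L(y).
\end{equation}
Because $b>\frac12$, both $\hat\omega_L(0)$ and $\hat\omega_L(1)$ are finite. Moreover,
\begin{equation}
|t(y-s)-t(y)|\le\frac{b|s|}L,\qquad
\Big|\frac{\omega_L(y-s)}{\omega_L(y)}-e^{-st(y)}\Big|\le\frac{bs^2}{2L}\,e^{(b+1/2)|s|}.
\end{equation}
Integrating against $h_j(s)$ shows that $D=\sum_jh_j*\omega_j$ obeys
\begin{equation}
\frac{D(y)}{\omega_L(y)}=\sum_j\chi_j(t(y))\,\hat h_j(t(y))+O(1/L)
\end{equation}
uniformly in $y$. By Eq.~\eqref{eq:cover}, we can fix $L$ so large that $D$ is positive everywhere. It is also bounded by a multiple of $\omega_L$, so it is an allowed weight.

Let $(u_\circ,v_\circ)$ belong to any further elementary composite. Define two admissible composites by
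\begin{align}
(\mathsf u,\mathsf v)&=\sum_j(u_j,v_j)*\big(v_j'*u_\circ*\omega_j\big)+(u_\circ,v_\circ)*\frac{D}{e^\eta-1},\\
(\mathsf u',\mathsf v')&=\sum_j(u_j',v_j')*\big(v_j*u_\circ*\omega_j\big)+(u_\circ,v_\circ)*\frac{D}{e^\eta-1}.
\end{align}
All weights are nonnegative and have finite transforms at $0$ and $1$. Commutativity of convolution gives $\mathsf v=\mathsf v'$, while
\begin{equation}
\mathsf u-e^\eta\mathsf u'=u_\circ*D+(1-e^\eta)\,\frac{u_\circ*D}{e^\eta-1}=0 .
\end{equation}
The two composites therefore have the same $P_0$, the same $P_1$, and the same $Z_1$, but their values of $Z_0$ differ by the factor $e^\eta$. Every rule errs by at least $\eta/2$ on one of them. Letting $\eta$ increase to $\min\ell$ proves (b).
\end{proof}

\subsection{Size of the optimal error}

\begin{proof}[Proof of (c) and (d)]
For an elementary Hamiltonian $K$ in reduced units, put
\begin{equation}
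\varphi_K(\tau)=\ln\frac{\Tr(e^{-K+\tau x}e^{-\tau x})}{\Tr e^{-K}},\qquad
o_K(\tau)=\varphi_K(\tau)-\varphi_K(-\tau).
\end{equation}
The class of such $K$ is invariant under adding a multiple of $x$. For every $t$, any $K$ can thus serve as $\beta H_t$, which gives $\theta_t=\varphi_K(t\epsilon)-\varphi_K(-(1-t)\epsilon)$. The reflection $x\to-x$ replaces $\varphi_K(\tau)$ by $\varphi_K(-\tau)$. Comparing $K$ with its reflection yields
\begin{equation}
\label{eq:mirror}
\ell(t)\ge o_K(t\epsilon)+o_K((1-t)\epsilon).
\end{equation}
It also shows that the worst-case error of the balanced rule is $S=\sup_Ko_K(\epsilon/2)$.

\emph{Uniform expansion.} By Lemmas~\ref{lem:main} and \ref{lem:cut} and Vitali's theorem, $e^{\varphi_K}$ extends to an entire function bounded by $e^{(\re z)^2/24}$. The function $e^{\varphi_K}-1$ has at least a double zero at the origin, and its modulus is below $4$ on $|z|=5$. By the Schwarz lemma, its modulus is at most $4/25$ on the unit disc. Hence $\varphi_K$ is holomorphic and bounded by $1$ there. Let $a_K$ be its third Taylor coefficient. Cauchy's estimates give $|a_K|\le1$ and a universal constant $C$ such that
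\begin{equation}
\label{eq:taylor}
|o_K(\tau)-2a_K\tau^3|\le C\tau^5,\qquad
|o_K''(\tau)-12a_K\tau|\le C\tau^3\qquad(0\le\tau\le\tfrac12).
\end{equation}

\emph{A nonzero coefficient.} Take $K_g=(p^2+x^2)/2-g\sin x$. Let $x(\sigma)$, $0\le\sigma\le1$, be the centered periodic Gaussian process with covariance $1+\Gamma(\sigma-\sigma')$, where
\begin{equation}
\Gamma(\sigma)=\sum_{l\ne0}\frac{e^{2\pi il\sigma}}{1+4\pi^2l^2}.
\end{equation}
Set $\xi=\int x(\sigma)\dd\sigma-x(0)$ and $\Sigma=\int\sin x(\sigma)\dd\sigma$. The Feynman--Kac formula gives $e^{\varphi_{K_g}(\tau)}=\mathbb E[e^{\tau\xi+g\Sigma}]/\mathbb E[e^{g\Sigma}]$. The linear term in $\tau$ vanishes, so $a_{K_g}=\mathbb E[\xi^3e^{g\Sigma}]/(6\,\mathbb E[e^{g\Sigma}])$, which is zero at $g=0$. The covariance of $\xi$ and $x(\sigma)$ is $-\Gamma(\sigma)$. A Gaussian shift then gives
\begin{equation}
\mathbb E[e^{\tau\xi}\Sigma]=-e^{\tau^2\mathbb E[\xi^2]/2}\,e^{-[1+\Gamma(0)]/2}\int_0^1\dd\sigma\,\sin[\tau\Gamma(\sigma)].
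\end{equation}
Extracting the coefficient of $\tau^3$ and using $\int\Gamma=0$, we obtain
\begin{equation}
\frac{\dd a_{K_g}}{\dd g}\Big|_{g=0}=\frac{\mathbb E[\xi^3\Sigma]}6
=\frac16\,e^{-[1+\Gamma(0)]/2}\int_0^1\dd\sigma\,\Gamma(\sigma)^3>0 .
\end{equation}
The last integral is a sum of products of positive Fourier coefficients. Fix a small $g>0$ with $a\equiv a_{K_g}>0$, and choose $0<\epsilon_1\le\frac12$ with $C\epsilon_1^2\le a$. Then $o_{K_g}(\tau)\ge a\tau^3$ on $[0,\epsilon_1]$.

\emph{Part (c).} Take $n=\lceil\epsilon^2/\epsilon_1^2\rceil$ independent copies of $K_g$. Regard $X=n^{-1/2}\sum_ix_i$ as the system coordinate and the orthogonal coordinates as the environment. The kinetic energy separates and the coupling commutes with $X$, so this composite is elementary. The traces factorize over the copies, which gives $\varphi(\tau)=n\varphi_{K_g}(\tau/\sqrt n)$. Since $\min(\epsilon,\epsilon_1/\sqrt2)\le\epsilon/\sqrt n\le\epsilon_1$, Eq.~\eqref{eq:mirror} yields
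\begin{equation}
\ell(t)\ge a\,[t^3+(1-t)^3]\,\frac{\epsilon^3}{\sqrt n}\ge\frac a4\,\epsilon^2\min(\epsilon,\epsilon_1/\sqrt2).
\end{equation}
With (b) and $\epsilon^2=24\kappa$, this is the lower bound. The upper bound is Theorem~\ref{thm:bal}.

\emph{Part (d).} Let $a_*=\sup_Ka_K\in(0,1]$, and suppose that $\epsilon\le\frac12$ and $C\epsilon^2\le a_*$. Equation~\eqref{eq:taylor} gives
\begin{equation}
|S-a_*\epsilon^3/4|\le C\epsilon^5/32,
\end{equation}
so $S\ge7a_*\epsilon^3/32$. If $a_K<a_*/2$, then $o_K(\epsilon/2)\le5a_*\epsilon^3/32$. The supremum defining $S$ can therefore be restricted to $a_K\ge a_*/2$. For those $K$, Eq.~\eqref{eq:taylor} shows that $o_K$ is convex on $[0,\epsilon]$. Equation~\eqref{eq:mirror} then implies $\ell(t)\ge2o_K(\epsilon/2)$ for all $t$. By (b), $E_2\ge S$, and the reverse inequality is trivial. Thus $E_2=S$, with $c_0=24^{3/2}a_*/4$.
\end{proof}

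\subsection{Reduced density operators}

The proof above needs no vector potential, so Theorem~\ref{thm:opt} holds for purely positional coupling. If the environment may also supply a vector potential, measuring the off-diagonal elements of the reduced states does not help.

\begin{corollary}
For each $0<\eta<2E_2$ there is a fixed pair $(P_0,P_1)$ with the following property. Two admissible composites with these position distributions can have values of $\beta\dF$ that differ by $\eta$, while their reduced density operators are arbitrarily close in trace norm at both endpoints.
\end{corollary}

\begin{proof}
Start from the two composites in the proof of (b). Give both a further classical coordinate $k$, with a centered Gaussian density $g_\lambda$ of width $\lambda$, and replace $H_s$ by $e^{ikx}H_se^{-ikx}$. This adds a constant to $A$ and changes neither $P_s$ nor $Z_s$. A reduced state $\rho$ becomes $\Lambda_\lambda\rho=\int\dd k\,g_\lambda(k)\,e^{ikx}\rho e^{-ikx}$.

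At either endpoint, the difference $\rho-\rho'$ of the original states has zero trace against every bounded function of $x$. These functions are the only bounded operators that commute with all $e^{ikx}$. By the Hahn--Banach theorem, $\rho-\rho'$ lies in the closed span of the operators $\Xi-e^{ikx}\Xi e^{-ikx}$, with $\Xi$ of trace class. Their images under $\Lambda_\lambda$ have trace norm at most $\|\Xi\|_1\|g_\lambda-g_\lambda(\cdot-k)\|_1$, which vanishes as $\lambda\to\infty$. Since $\Lambda_\lambda$ is a contraction, $\|\Lambda_\lambda(\rho-\rho')\|_1\to0$.
\end{proof}

\section{Finite-sample uncertainty}

\begin{theorem}[Confidence interval]
Let $\kappa<\infty$ and $0<\alpha<1$. Suppose that the runs are independent and that the two readings of each run have marginals $P_0$ and $P_1$, with arbitrary dependence between them. With probability at least $1-\alpha$, Eq.~\eqref{eq:ci} holds and $(\hat a\hat b)^{1/2}\ge\mathcal B-\zeta$. Moreover, $\mathcal B^{-2}\le1+\chi^2$.
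\end{theorem}

\begin{proof}
Write $\Delta=\beta\dF$. Consider $e^{(\Delta-Y)/2}$ under $P_0$ and $e^{(Y-\Delta)/2}$ under $P_1$. By Eq.~\eqref{eq:Phi}, their means are $\mathcal B\Phi_+$ and $\mathcal B\Phi_-$. Their second moments are $\Phi_1(1)$ and $\Phi_0(-1)$, and both are at most $e^\kappa$ by Theorem~\ref{thm:end}.

For independent samples of variance at most $e^\kappa$, the median of $k$ means of size $n$ is within $\zeta$ of the true mean, except with probability $e^{-k/8}$ \cite{lugosi}. A union bound gives, with probability at least $1-\alpha$,
\begin{equation}
|e^{\Delta/2}\hat a-\mathcal B\Phi_+|\le\zeta,\qquad
|e^{-\Delta/2}\hat b-\mathcal B\Phi_-|\le\zeta .
\end{equation}
Since $\Phi_\pm\ge1$, this implies $(\hat a\hat b)^{1/2}\ge\mathcal B-\zeta$. Since $e^{-\theta/2}\Phi_+=e^{\theta/2}\Phi_-$, it also implies
\begin{equation}
2(\hat a\hat b)^{1/2}\,\Big|\sinh\frac{\Delta-\theta-\ln(\hat b/\hat a)}2\Big|
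=\big|e^{(\Delta-\theta)/2}\hat a-e^{-(\Delta-\theta)/2}\hat b\big|
\le2\zeta\cosh\frac\theta2 .
\end{equation}
Using $|\theta|\le\bar\theta$ gives Eq.~\eqref{eq:ci}. Finally, convexity of $\ln Z_s$ gives $Z_1^3\le Z_{1/2}^2Z_2$, which is $\mathcal B^{-2}\le1+\chi^2$.
\end{proof}

For $\kappa\le1$, the statistical part of the interval therefore falls below any $\varepsilon\le1$ after $O(\mathcal B^{-2}\varepsilon^{-2}\ln(2/\alpha))$ runs.

\section{Position relative to earlier work}

The lower bound in Eq.~\eqref{eq:sandwich} is the Golden--Thompson inequality. For linear $V$, the upper bound is a form of Gaussian domination in imaginary time \cite{fss,dls}. Its second-order term is the familiar comparison of the variance and the Duhamel function through a double commutator \cite{falk,dls}, which has recently been developed into moment inequalities for Gibbs states \cite{lnr,dnn}. Reverse Golden--Thompson inequalities based on spectral bounds \cite{ghaemi} do not give constants independent of the environment. The proof of Lemma~\ref{lem:main} combines two known tools: the conjugation of Combes and Thomas \cite{combes}, and the comparison of a matrix exponential with the exponential of its Hermitian part \cite{cohen}. The positivity of $D$ is in the spirit of the Fekete--P\'olya theorem \cite{katkova} and of catalytic stochastic domination \cite{aubrun}.

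Classically, the balanced ratio is the geometric bridge estimator \cite{meng,lu}, and Bennett's acceptance ratio has no larger asymptotic variance for independent samples \cite{bennett}. We claim no improvement in that variance. What is added here is the uniform $\hbar^3$ bound of Theorem~\ref{thm:bal} and its optimality in Theorem~\ref{thm:opt}. The latter covers every rule computed from the endpoint position distributions, including acceptance ratios and maximum-entropy reconstructions.

\end{document}
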